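\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Zo}{Z_{\rm out}}

\begin{document}
\title[Regularization by $\tanh$ beyond all orders]{Exponentially accurate asymptotics for the regularization by $\tanh$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the flow of a piecewise analytic system in $\mathbb R^n$, regularized by $\tanh$, up to an exponentially small error. The underlying Filippov solution may pass through finitely many crossings, sliding segments and tangencies of arbitrary order. We show that the flow has a Gevrey expansion in a fractional power of $\e$, with coefficients that are analytic in one logarithmic variable. For a visible fold the variables are $\sqrt\e$ and $\e\ln\e^{-1}$. This extends a theorem of Kristiansen on the planar normal form. The Gevrey class is optimal, and examples show that none of our assumptions on the Filippov solution can be dropped.
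\end{abstract}
\maketitle

\section{Introduction}
We consider the regularization
\begin{align}
 \dot z=X_\e(z)=\tfrac12\bigl(1+\tanh(h/\e)\bigr)X^+(z)+\tfrac12\bigl(1-\tanh(h/\e)\bigr)X^-(z),\label{eq.reg}
\end{align}
$z\in\mathbb R^n$, of a piecewise smooth (PWS) system $(X^+,X^-)$ with switching manifold $\Sigma=\{h(z)=0\}$. For $0<\e\ll1$, sliding in the sense of Filippov \cite{fil} is replaced by motion on an attracting slow manifold. At a tangency between $X^+$ and $\Sigma$ this manifold loses hyperbolicity at an exponential rate, and the blowup method \cite{ks} does not apply directly.

Kristiansen \cite{flat} overcame this by treating the exponential as a new dependent variable. For the normal form of the visible fold, $X^+=(1,2x)$, $X^-=(0,1)$, $h=y$, he showed \cite[Theorem 3.5]{flat} that the slow manifold meets $\{x=\theta\}$ at the height
\begin{align}
 y_\theta(\e)=\theta^2+\tfrac14\e\ln\bigl(2\pi\e^{-1}\bigr)+\OO(e^{-c/\e}),\label{eq.K}
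\end{align}
and that nearby orbits are contracted exponentially onto it. (The constant $2\pi$ is the one computed in \cite[Appendix B]{flat}. The statement of the theorem in the arXiv version has $\pi/2$.) This system can be integrated explicitly. It is remarked in \cite{flat} that the approach also applies to nonlinear and higher dimensional systems, but no such result is proved there.

Nonlinear planar folds have been studied for other regularization functions. Bonet and Seara \cite{bs} treat functions that are constant outside an interval, and Novaes and Rond\'on \cite{nr} extend this to tangencies of even order. The reference \cite{rev} treats functions with algebraic tails and excludes $\tanh$. In \cite{jksw} the method of \cite{flat} is used to construct limit cycles of two oscillators with exponential nonlinearities. These works give leading order information. For slow-fast systems, complete expansions with logarithms are known at folds \cite{mr} and for entry-exit maps \cite{dms}. Gevrey expansions without logarithms are known for slow manifolds \cite{dmk} and near turning points \cite{crss,fs}.

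In this paper we obtain the counterpart of \eqref{eq.K}, \emph{including its exponentially small remainder}, for arbitrary analytic $X^\pm$, in every dimension, and for tangencies of every order. We are not aware of an earlier expansion to all orders for the passage of a nonlinear system \eqref{eq.reg} through a tangency.

\subsection{Overview}
Our approach has four steps.
\begin{itemize}
\item[Step 1:] Following \cite{flat}, introduce $q=e^{-2h/\e}$ as a dependent variable.
\item[Step 2:] For each large integer $N$, use the scaling chart of the blowup on a domain that grows with $N$. This approximates the passage, with error $e^{-cN}$, for complex $|\e|<\delta/N$.
\item[Step 3:] Compute the monodromy of this approximation around $\e=0$. It is given by the holonomy of the slow flow around the tangency.
\item[Step 4:] Cancel the monodromy by a complex iterate of the holonomy. This iterate carries the logarithms created by the sliding, and what remains is a Gevrey series.
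\end{itemize}
Step 4 adapts two known ideas. One is the interpolation of near-identity maps, due to Neishtadt \cite{nei}, in the finite difference form of Gelfreich and Vieiro \cite{gv}. The other is the Cauchy integral argument behind the Ramis--Sibuya theorem, see \cite{fs}.

We state the results in section \ref{sec.main}. Section \ref{sec.prep} contains preparations, section \ref{sec.event} the local analysis, and section \ref{sec.proofs} the remaining proofs. In section \ref{sec.sharp} we show that the results are sharp. Appendix \ref{app} deals with $C^\infty$ systems.

\section{Main results}\label{sec.main}
\subsection{Setup}
Let $X^\pm$ and $h$ be real analytic, with $dh\neq0$ on $\Sigma$. We write $Xh$ for the Lie derivative and set
\[
 \Sigma^\pm=\{\pm h>0\},\qquad \Sigma_{sl}=\Sigma\cap\{X^+h<0<X^-h\},\qquad L=\ln\e^{-1}.
\]
Let $\gamma:[0,T]\to\mathbb R^n$ be a Filippov solution with $\gamma(0),\gamma(T)\notin\Sigma$. We assume:
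\begin{itemize}
\item[(A1)] At each point of $\gamma$ on $\Sigma$ we have $X^+h<0$ or $X^-h>0$.
\item[(A2)] Finitely many times $t_j$ divide $\gamma$ into open \emph{arcs}, each contained in one of $\Sigma^+$, $\Sigma^-$, $\Sigma_{sl}$.
\item[(A3)] If the arc ending at $t_j$ lies in $\Sigma^\pm$, then $X^\pm h(\gamma(t_j))\ne0$.
\end{itemize}
Condition (A1) implies that $\gamma$ is the only forward Filippov solution through $\gamma(0)$ \cite[\S10, Theorem 2]{fil}. We take the arcs maximal and call the points $\gamma(t_j)\in\Sigma$ \emph{events}.

The exchange $(h,X^+,X^-)\mapsto(-h,X^-,X^+)$ leaves \eqref{eq.reg} unchanged. At a given event we may therefore assume that $X^-h>0$ and that the incoming arc lies in $\Sigma^-$ or $\Sigma_{sl}$. The \emph{order} $m_j$ of the event is then the least $m\geq1$ with $(X^+)^mh(\gamma(t_j))\ne0$. It is finite, since otherwise $\gamma$ would continue along an orbit of $X^+$ inside $\Sigma$, contrary to (A2).

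Put $\beta_j=0$ if $m_j=2$ and the incoming arc is sliding (exit through a visible fold), and $\beta_j=1-1/m_j$ otherwise. Finally, let
\[
 M=\operatorname{lcm}_j m_j,\qquad \beta=\max_j\beta_j .
\]
A generic $\gamma$ has only transverse events and exits through visible folds. Then $\beta=0$, and $M=2$ if there is any sliding.

\subsection{Statements}
Let $\Phi_\e^t$ be the flow of \eqref{eq.reg}.

\begin{theorem}\label{thm.main}
Suppose (A1)--(A3). There exist $r,A,C,\e_0>0$ and maps $F_k(v,\lambda)$, holomorphic on $|v|,|\lambda|<r$ and real for real arguments, such that
\begin{align}
 \Phi^T_\e\bigl(\gamma(0)+\e^\beta v\bigr)=\gamma(T)+\e^\beta\Bigl(\sum_{k<K}F_k\bigl(v,\e^{1-\beta}L\bigr)\e^{k/M}+R_K(v,\e)\Bigr)\label{eq.main}
\end{align}
for all $K\ge1$, $0<\e<\e_0$ and real $|v|<r$, where
\begin{align}
 |F_k|\le C(Ak)^{k/M},\qquad |\partial_v^jR_K|\le C_j(AK\e)^{K/M}\quad\text{for all } j\ge0.\label{eq.gev}
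\end{align}
Moreover, $F_k(0,0)=0$ for $k<M(1-\beta)$. For $K=\lfloor 1/(eA\e)\rfloor$ the remainder and its $v$-derivatives are $\OO(e^{-c/\e})$.
\end{theorem}

Thus near a generic sliding solution the flow is, on a fixed neighborhood, a Gevrey series in $\sqrt\e$ with coefficients that are analytic in the initial condition and in $\e\ln\e^{-1}$. The exponential contraction can be described with the same precision.

\begin{theorem}\label{thm.det}
Suppose (A1)--(A3). Then $\e\ln\det D\Phi_\e^T(\gamma(0)+\e^\beta v)$ has an expansion of the form \eqref{eq.main}, \eqref{eq.gev}, with $\gamma(T)$ replaced by
\[
 -2\int_{\gamma(t)\in\Sigma_{sl}}\frac{|X^+h|\,X^-h}{X^-h-X^+h}\,dt .
\]
\end{theorem}

In the plane we obtain the following direct extension of \eqref{eq.K}.

\begin{theorem}\label{thm.plane}
Let $n=2$ and $h=y$. Suppose that at the origin $X^+x>0$, $X^-y>0$, and $X^+$ has a tangency of even order $m$ with $\kappa=(X^+)^my/m!>0$. Fix small $\rho,\theta>0$ and then a small $\nu>0$. Let $\Pi$ be the transition map of $X^+$ from $\{x=0\}$ to $\{x=\theta\}$.

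Then the slow manifold meets $\{x=\theta\}$ at a height $y_\theta(\e)$ which has an expansion \eqref{eq.main}, \eqref{eq.gev} without the variable $v$. Here $M=m$, with $\beta=0$ for $m=2$ and $\beta=1-1/m$ for $m\geq4$. The expansion begins with
\begin{align}
 y_\theta(\e)=\Pi(0)+\frac\e2\,\Pi'(0)\ln\frac{4\,\Gamma(1+1/m)\,X^-y(0)}{(2\kappa)^{1/m}\,\e^{1-1/m}}+o(\e).\label{eq.lead}
\end{align}
The map $P_\e$ from $\{x=-\rho,\,|y|\le\nu\}$ to $\{x=\theta\}$ satisfies $P_\e(y)=y_\theta(\e)+\OO(e^{-c/\e})$ and $P_\e'(y)=\OO(e^{-c/\e})$.
\end{theorem}

Without analyticity the bounds \eqref{eq.gev} fail, see section \ref{sec.sharp}, but the expansion survives.

\begin{theorem}\label{thm.smooth}
Let $X^\pm$ and $h$ be $C^\infty$. Suppose (A1)--(A3) and that all $m_j$ are finite. Then there is a complete asymptotic expansion
\[
 \Phi^T_\e(\gamma(0))\sim\gamma(T)+\e^\beta\sum_{k,l\ge0}c_{kl}\,\e^{k/M}\bigl(\e^{1-\beta}L\bigr)^l .
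\]
\end{theorem}

\section{Gevrey families and slow manifolds}\label{sec.prep}
Throughout, $N\ge N_0$ is an integer, and $c,C>0$ are constants independent of $N$ and $\e$. We decrease $r,\delta>0$ and increase $N_0$ finitely many times without comment. We write $f\simeq g$ if
\[
 f-g=\OO(e^{-cN})\quad\text{for real }\e\text{ with }N^{-2}\le\e<\delta/N .
\]
This relation is unaffected by multiplication with fixed powers of $N$ or $\e$.

\subsection{Gevrey families}
\begin{definition}
A \emph{Gevrey family} of index $M$ is a sequence of bounded holomorphic maps $F^N(v,\eta)$ on $\mathcal D_N=\{|v|<r,\ |\eta|^M<\delta/N\}$ such that $|F^{N+1}-F^N|\le Ce^{-cN}$ on $\mathcal D_{N+1}$.
\end{definition}
We always evaluate at $\eta=\e^{1/M}$, and we often omit $N$. By Cauchy's estimates, Gevrey families are preserved by products, derivatives, composition, and inversion of near-identity maps. A family vanishing at the origin is a linear combination of the components of $(v,\eta)$ with Gevrey families as coefficients.

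\begin{lemma}\label{lem.gev}
(a) Let $F^N$ be holomorphic on $\mathcal D_N$ with $|F^N|\le CN^C$. If $F^{N+1}\simeq F^N$ for real $v$, then $F^N$ is a Gevrey family.

(b) For a Gevrey family there are holomorphic $F_k(v)$ with $|F_k|\le C(Ak)^{k/M}$ such that, with $N_*=\lfloor\delta/(2\e)\rfloor$ and for all $K\geq 1$,
\[
 \Bigl|F^{N_*}-\sum_{k<K}F_k\,\e^{k/M}\Bigr|+e^{-cN_*}\le C(AK\e)^{K/M}.
\]
\end{lemma}
\begin{proof}
(a) We use the two-constants theorem \cite[Theorem 4.3.7]{ran}: a holomorphic function bounded by $B_1$ on the unit disc and by $B_0\le B_1$ on a fixed real segment is bounded by $B_0^\vartheta B_1^{1-\vartheta}$ on the disc of radius $1/2$, for some fixed $\vartheta>0$. Apply it to $F^{N+1}-F^N$ in each component of $v$, and then in $N^{1/M}\eta$. Notice that the first part, passing from real to complex $v$, works for each fixed real $\e$.

(b) Write $F^N-F^{N-1}=\sum_kF_{N,k}\eta^k$, with $F^{N_0-1}=0$. Then $|F_{N,k}|\le Ce^{-cN}(N/\delta)^{k/M}$. Put $F_k=\sum_NF_{N,k}$. The difference in (b) is the sum of the terms with $N\le N_*$, $k\ge K$, minus the sum of those with $N>N_*$, $k<K$. For each $N$ the sum over $k$ is at most $Ce^{-cN}(2N\e/\delta)^{K/M}$. The same bound with $N=N_*+1$ holds for $e^{-cN_*}$. All claims now follow from $\sum_Ne^{-cN}N^x\le C(2x/c)^x$.
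\end{proof}

\begin{definition}
Let $0\le\beta<1$ and $M\beta\in\mathbb Z$. A map is \emph{admissible of type} $(\beta,M)$ if it has the form
\[
 Z\mapsto F^N\bigl(\e^{-\beta}Z,\ \e^{1-\beta}L,\ \e^{1/M}\bigr)\,(Z,\e L,\e)^T,\qquad |Z|<r\e^\beta,
\]
where $F^N$ is a matrix valued Gevrey family of index $M$.
\end{definition}
Such a map is also of type $(\beta',M')$ when $\beta\le\beta'<1$, $M$ divides $M'$ and $M'\beta'\in\mathbb Z$. After division by $\e^\beta$ its value is a Gevrey family in $(\e^{-\beta}Z,\e^{1-\beta}L)$ that vanishes at the origin. Hence admissible maps of a given type are closed under composition. They are uniformly Lipschitz, so they respect $\simeq$.

\subsection{The extended system}
We append the time $t$ to $z$, with $X^\pm t=1$, and put
\[
 H=2h,\quad a=X^+H,\quad b=X^-H,\quad q=e^{-H/\e},\quad p=(1+q)^{-1}.
\]
Then $X_\e=pX^++(1-p)X^-$. With $d\tau=p\,dt$ and $()'=d/d\tau$ we obtain
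\begin{align}
 z'=X^++qX^-,\qquad \e q'=-q(a+bq).\label{eq.ext}
\end{align}
We regard $q>0$ as an independent variable. Then $H+\e\ln q$ is a first integral, and \eqref{eq.reg} is its zero level.

Put $q_0=-a/b$ and $Y=X^++q_0X^-$, so that $YH=0$. With $q=q_0(1+u)$ we have $H'=-au$ and $\e(\ln q)'=au$. The graph of a function $u(z)$ is therefore invariant if $u=\mathcal Qu$, where
\[
 \mathcal Qu=\frac\e a\,(Y+uq_0X^-)\ln\bigl(q_0(1+u)\bigr).
\]
We set $u^0=0$, $u^{j+1}=\mathcal Qu^j$ and $q^j=q_0(1+u^j)$.

\begin{lemma}\label{lem.slow}
Suppose that $Y$, $q_0X^-$, $1/a$ and $d\ln q_0$ are holomorphic and bounded on a polydisc of radius $2r$. There are $\delta_1,C>0$, depending only on $r$, $n$ and the bound, such that for complex $|\e|\le\delta_1/N$ the functions $u^0,\dots,u^{N+1}$ are holomorphic on the polydisc of radius $r$, with $|u^{j+1}-u^j|\le C|\e|e^{-j}$.
\end{lemma}
\begin{proof}
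Let $\|\cdot\|_j$ be the supremum norm on the polydisc of radius $r(2-j/(N+1))$. We have $\|u^1\|_0\le C|\e|$. If $\|u\|_j,\|\tilde u\|_j\le1/2$, then Cauchy's estimate gives $\|\mathcal Qu-\mathcal Q\tilde u\|_{j+1}\le CN|\e|\,\|u-\tilde u\|_j$. Choose $C\delta_1\le1/e$ and use induction on $j$.
\end{proof}

\begin{lemma}\label{lem.attr}
Consider a real solution of \eqref{eq.ext} in a region where $a<0<b$, $|u^N|\le\frac12$, $|u^{N+1}-u^N|\le Ce^{-N}$ and $\e|b^{-1}X^-\ln q^N|\le\frac12$. Then $\sigma=\ln(q/q^N)$ satisfies
\[
 |\sigma(\tau)|\le Ce^{-N}+|\sigma(\tau_*)|\exp\Bigl(-\frac c\e\int_{\tau_*}^\tau|a|\Bigr),\qquad\tau\ge\tau_*,
\]
where $c$ and $C$ depend on a bound for $|\sigma(\tau_*)|$.
\end{lemma}
\begin{proof}
Since $\e(X^++q^NX^-)\ln q^N=au^{N+1}$, we have
\[
 \e\sigma'=a\Bigl[(u-u^N)\bigl(1+\e b^{-1}X^-\ln q^N\bigr)-(u^{N+1}-u^N)\Bigr].
\]
Here $u-u^N=(1+u^N)(e^\sigma-1)$. Thus $\e|\sigma|'\le-|a|(c|\sigma|-Ce^{-N})$.
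\end{proof}

\begin{lemma}\label{lem.arc}
Consider solutions of \eqref{eq.reg} starting sufficiently close to $\gamma(0)$. On a compact part of an arc in $\Sigma^\pm$ they satisfy $\dot z\simeq X^\pm$. On a compact part of a sliding arc they satisfy $\sigma\simeq0$. In both cases the flow along this part, in coordinates centered on $\gamma$, agrees up to $\simeq$ with an admissible map of type $(0,1)$.
\end{lemma}
\begin{proof}
Uniform limits of solutions of \eqref{eq.reg}, as $\e\to0$, are Filippov solutions. By forward uniqueness and the Arzel\`a--Ascoli theorem, our solutions therefore stay as close to $\gamma$ as we like. This settles the arcs in $\Sigma^\pm$.

Near a compact part of a sliding arc, $\dot H=pa+(1-p)b$ is $\le-c$ for $H\ge C\e$ and $\ge c$ for $H\le-C\e$. So the solution enters $|H|\le C\e$ after a short time and remains there. Hence $\sigma$ is bounded on a slightly longer part of the arc, and Lemma \ref{lem.attr} gives $\sigma\simeq0$. Consequently $\dot z\simeq(X^++q^NX^-)/(1+q^N)$. By Lemma \ref{lem.slow} this vector field is a Gevrey family of index $1$, and for $\e=0$ it is Filippov's vector field on $\Sigma$. By Gronwall's inequality its flow is a Gevrey family too.
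\end{proof}

\section{Passage through an event}\label{sec.event}
Consider an event $z_*$ of order $m$, with $b_0=b(z_*)>0$. Choose analytic coordinates $(\xi,H)$, centered at $z_*$, in which $X^-=b\,\partial_H$. Then $X^+=f_0\partial_\xi+a\partial_H$ and $Y=f_0\partial_\xi$. Let $(\xi_*(\tau),0)$ be the orbit of $Y$ through $z_*$, and put
\[
 \zeta=\xi-\xi_*(\tau),\qquad Z=(\zeta,H),\qquad w=1/q .
\]
System \eqref{eq.ext} becomes
\begin{align}
 \zeta'=f(\tau,Z),\qquad H'=a+b/w,\qquad \e w'=aw+b,\label{eq.loc}
\end{align}
where
\begin{align}
 f=\OO(|Z|),\quad a=\alpha\tau^{m-1}+\OO(|\tau|^m+|Z|),\quad b=b_0+\OO(|\tau|+|Z|),\label{eq.orders}
\end{align}
and $\alpha=(X^+)^mH(z_*)/(m-1)!\ne0$. To see the expansion of $a$, note that $X^+-Y$ is divisible by $a$. By induction, $Y^ka-(X^+)^ka$ lies in the ideal generated by $a,\dots,(X^+)^{k-1}a$.

If the incoming arc is sliding, then $\alpha\tau^{m-1}<0$ for $\tau<0$. The outgoing arc is sliding if $\alpha<0$, and we then put $\Zo=0$. It lies in $\Sigma^+$ if $\alpha>0$, and we then put $\Zo=Z^+(\tau_0)$, where $Z^+$ solves $Z'=(f,a)$, $Z^+(0)=0$. Here $\tau_0>0$ is small and is fixed before $r$ and $\delta$.

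Let $\eta=\e^{1/m}$. According to the incoming arc, we consider real solutions of \eqref{eq.loc} that enter in one of the following two ways, with $|v|<r$:
\begin{itemize}
\item[(S)] at $\tau=-\tau_0$, with $Z=\eta^{m-1}v$ and $\sigma\simeq0$;
\item[(T)] at $\tau=0$ and $H=-\tau_0$, with $\bigl(\zeta,\,H-\e\ln(\eta^{m-1}w)\bigr)=\eta^{m-1}v$.
\end{itemize}

\begin{proposition}\label{prop.event}
The map $\eta^{m-1}v\mapsto Z(\tau_0)-\Zo$ agrees up to $\simeq$ with an admissible map of type $(1-1/m,m)$. In case (S) with $m=2$, the same holds with type $(0,2)$, for entry points in a fixed neighborhood of $Z=0$.
\end{proposition}

\subsection{Blowup}
We blow up $(\tau,Z,q,\e)=0$ with the weights $(1,m-1,m-1,m)$. We use the chart $\kappa_1$, where $\tau$ is the radial variable, and the scaling chart $\kappa_2$, where $\eta$ is the radial variable. In both charts the radial variable will be complex.

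\subsection{Chart $\kappa_1$}
This chart is needed only when an adjacent arc is sliding. For complex $\tau_1$ with $0<|\tau_1|\le2\tau_0$, put $\tau=\tau_1(1+\varsigma)$ and $Z=\tau_1^{m-1}Z_1$. We have $Y=\partial_\tau+f\partial_\zeta$ and $q_0X^-=-a\partial_H$. So by \eqref{eq.orders} the quantities $\tau_1Y$, $\tau_1q_0X^-$, $\tau_1^{m-1}/a$ and $d\ln q_0$ are bounded on a fixed polydisc in $(\varsigma,Z_1)$, uniformly in $\tau_1$. The operator $\mathcal Q$ keeps its form, with $\e\tau_1^{-m}$ in place of $\e$.

Lemma \ref{lem.slow} therefore gives $r_1,\delta_1>0$ such that on
\[
 \mathcal R=\bigl\{0<|\tau|\le2\tau_0,\ \ |Z|\le r_1|\tau|^{m-1},\ \ N|\e|\le\delta_1|\tau|^m\bigr\}
\]
we have
\begin{align}
 |u^N|\le C|\e\tau^{-m}|,\qquad|u^{N+1}-u^N|\le C|\e\tau^{-m}|e^{-N}.\label{eq.uN}
\end{align}
After halving $r_1$, Cauchy's estimates give $|\partial_Z(au^N)|\le C$ and $|\e\partial_H\ln q^N|\le\frac12$. In particular, Lemma \ref{lem.attr} applies on the real part of $\mathcal R$ where $a<0$. The \emph{reduced problem}
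\begin{align}
 Z'=(f,-au^N)=\OO\bigl(|Z|+|\e/\tau|\bigr)\label{eq.red}
\end{align}
is holomorphic on $\mathcal R$ and uniformly Lipschitz in $Z$.

Put (with $\delta_1=1$ if no adjacent arc is sliding)
\[
 S=2(N/\delta_1)^{1/m},\qquad d=|v|+S|\eta|+|\eta|\ln|\eta|^{-1}.
\]
The last condition in $\mathcal R$ then reads $|\tau|\ge S|\eta|/2$. On $\mathcal D_N$, with $M=m$, we can make $d$ as small as we like.

Consider the simply connected regions $S|\eta|\le|\tau|\le\tau_0$, $|\arg(\pm\tau)|\le2\pi$, on the Riemann surface of the logarithm. Any two points of such a region are joined by a path of length $\le C\tau_0$ with $\int|d\tau/\tau|\le C\ln|\eta|^{-1}$. Gronwall's inequality therefore shows:
\begin{align}
 \parbox{0.82\textwidth}{A solution of \eqref{eq.red} that is $\OO(d|\eta|^{m-1})$ at one point of the region extends holomorphically to the whole region, within $\mathcal R$, and is $\OO(d|\eta|^{m-1})$ there.}\label{eq.cont}
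\end{align}

\subsection{Chart $\kappa_2$}
Put $\tau=\eta s$, $Z=\eta^{m-1}Z_2$ and $w=\eta^{1-m}w_2$. We keep $s$ real and let $\eta\ne0$ be complex. Then
\begin{align}
 \frac{d\zeta_2}{ds}=\eta f_2,\qquad\frac{dw_2}{ds}=a_2w_2+b,\qquad H_2=\mu+\eta\ln w_2,\label{eq.k2}
\end{align}
where $\mu$ is constant, $f_2=\OO(|Z_2|)$ and $a_2=\alpha s^{m-1}+\OO(|\eta||s|^m+|Z_2|)$.

Let $s_0=-S$ in case (S) and $s_0=0$ in case (T). Let $J=[s_0,S]$ if $\alpha<0$, and $J=[s_0,s_1]$ with $s_1=1+8/\alpha$ if $\alpha>0$. We compare $w_2$ with the positive solution of
\[
 \frac{d\omega}{ds}=\alpha s^{m-1}\omega+b_0,\qquad\omega(s_0)=\begin{cases}b_0/(|\alpha|S^{m-1})&\text{in case (S)},\\ e^{-N}&\text{in case (T)}.\end{cases}
\]
Let $\varpi=(1+s^2)^{(m-1)/2}$. Then $d(\varpi\omega)/ds=\varpi(b_0+k\,\varpi\omega)$, where $k(s)$ is bounded on $J$ and $k\le-|\alpha|/2$ outside a fixed bounded interval. Hence $c\le\varpi\omega\le C$ on $J$, except that in case (T) the lower bound on $[0,1]$ is $c(s+e^{-N})$. It follows that on $J$
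\begin{align}
 |\ln\omega|\le CN,\qquad\int_J|\ln\omega|\,ds\le CS^2,\qquad\omega(1+|\ln\omega|)\le C.\label{eq.om}
\end{align}

\begin{lemma}\label{lem.k2}
Suppose that $\zeta_2(s_0)$ and $\mu$ are $\OO(d)$, and that $|w_2/\omega-1|\le\frac14$ at $s_0$. For small $d$, the solution of \eqref{eq.k2} exists on $[s_0,S]$, is holomorphic in the data and in $\eta$, and satisfies:
\begin{itemize}
\item[(i)] on $J$: $\ |w_2/\omega-1|\le\frac14$, $\ \zeta_2=\OO(d)$, $\ dw_2/ds=\alpha s^{m-1}w_2+b_0+\OO(d)$;
\item[(ii)] on $[s_1,S]$, if $\alpha>0$: $\ |w_2|\ge ce^{cs^m}$, $\ |Z_2|\le Cds^{m-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that $|w_2/\omega-1|\le\frac12$ up to some point of $J$. We have $|d\zeta_2/ds|\le C|\eta|(|\zeta_2|+|\mu|+|\eta\ln w_2|)$, so \eqref{eq.om} and Gronwall's inequality give $\zeta_2=\OO(d)$. Also $|H|\le C(d+N|\e|)\le Cd$. Thus $(\tau,Z)=\OO(d)$, and
\[
 |b-b_0|+|(a_2-\alpha s^{m-1})w_2|\le Cd+C\bigl(|\eta||s|^m+d+|\eta\ln w_2|\bigr)\omega\le Cd .
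\]
So $w_2-\omega$ solves the same linear equation as $\omega$, with $b_0$ replaced by a term of modulus at most $b_0/4$. Variation of constants gives $|w_2-\omega|\le\omega/4$. The supposition is therefore never violated.

(ii) Since $\omega(s_1)\ge b_0s_1$, we have $|w_2(s_1)|\ge6b_0/\alpha$. Suppose that up to some $s$
\[
 |a_2-\alpha s^{m-1}|\le\tfrac\alpha4s^{m-1},\qquad|b|\le2b_0,\qquad|w_2|\ge4b_0/\alpha .
\]
Then $d\ln w_2/ds=a_2+b/w_2$ has real part $\ge\frac\alpha4s^{m-1}$ and modulus $\le2\alpha s^{m-1}$. This gives the growth of $|w_2|$, and $|\ln w_2|\le Cs^m$. Hence $|H_2|\le Cds^{m-1}$, and then $|\zeta_2|\le Cds^{m-1}$. For small $d$ all three suppositions now hold with strict inequality.
\end{proof}

\subsection{Matching}
Let $(v,\eta)\in\mathcal D_N$ with $\eta\neq0$ and $|\arg\eta|<2\pi$. We build an approximate solution from three pieces.
\begin{itemize}
\item[$1^\circ$] In case (S), solve \eqref{eq.red} from $Z(-\tau_0)=\eta^{m-1}v$ to $\tau=-S\eta$, and put $w=1/q^N$ there. By \eqref{eq.cont} and \eqref{eq.uN} we then have $Z_2,\mu=\OO(d)$ and $|w_2/\omega-1|\le\frac18$ at $s=-S$. In case (T), put $(\zeta_2,\mu)=v$ and $w_2=e^{-N}$ at $s=0$.
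\item[$2^\circ$] Solve \eqref{eq.k2} up to $s=S$.
\item[$3^\circ$] From $\tau=S\eta$ to $\tau_0$, solve \eqref{eq.red} if $\alpha<0$, and $Z'=(f,a)$ if $\alpha>0$.
\end{itemize}
Write the end point as $\Zo+\eta^{m-1}\mathcal T^N(v,\eta)$. By \eqref{eq.cont}, Lemma \ref{lem.k2} and $Z^+(\tau)=\OO(\tau^m)$, the map $\mathcal T^N$ is holomorphic and
\begin{align}
 |\mathcal T^N|\le Cd\quad\text{if }\alpha<0,\qquad|\mathcal T^N|\le CNd\quad\text{if }\alpha>0.\label{eq.Tbound}
\end{align}

\begin{lemma}\label{lem.match}
Real solutions that enter as in (S) or (T) satisfy $Z(\tau_0)\simeq\Zo+\eta^{m-1}\mathcal T^N(v,\eta)$. Moreover, $\mathcal T^{N+1}\simeq\mathcal T^N$ for complex $v$.
\end{lemma}
\begin{proof}
In case (S), Lemma \ref{lem.attr} gives $\sigma\simeq0$ up to $\tau=-S\eta$, as long as the solution stays in $\mathcal R$. It then solves \eqref{eq.red} up to $\simeq$. By Gronwall's inequality it stays close to piece $1^\circ$, hence in $\mathcal R$, and it arrives at $s=-S$ with the data of $1^\circ$ up to $\simeq$.

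In case (T) we initially have $w_2<e^{-N}$. Until $w_2=e^{-N}$ we have $d\tau/dH=w/(aw+b)\simeq0$, so $\tau$ and $\xi$ are constant up to $\simeq$. Since \eqref{eq.ext} is autonomous, we may reset $\tau=0$ at this point. This changes $Z(\tau_0)$ only up to $\simeq$.

Piece $2^\circ$ solves the exact equations. By Lemma \ref{lem.k2} and Cauchy's estimates, its end point $Z_2(S)$ depends on $(\zeta_2,\mu,w_2/\omega)$ at $s_0$ with a Lipschitz constant $\le CN$. So the errors remain $\simeq0$.

Let $\alpha<0$. By Lemma \ref{lem.k2}(i), the solution lies in $\mathcal R$ for $S/2\le s\le S$, and $\sigma$ is bounded at $s=S/2$. Over this interval $\e^{-1}\int|a|\,d\tau\ge cN$. Hence $\sigma\simeq0$ at $s=S$, and we conclude as for the incoming arc.

Let $\alpha>0$. By Lemma \ref{lem.k2}(ii), $q\simeq0$ at $\tau=S\eta$. As long as $q\le\tau^{m-1}$, Gronwall's inequality gives $|Z|\le C(d+\tau_0)\tau^{m-1}$. Then $a>0$, so $q$ decreases. Thus $q\simeq0$ up to $\tau_0$, and the solution follows piece $3^\circ$ up to $\simeq$.

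Finally, for real $v$ one and the same solution can be used for $N$ and $N+1$. In case (S) we start it with $q=q^N$. So $\mathcal T^{N+1}\simeq\mathcal T^N$ for real $v$, and hence for complex $v$ by the proof of Lemma \ref{lem.gev}(a).
\end{proof}

\subsection{Holonomy}
If the incoming (outgoing) arc is sliding, let $\Theta_-^N$ ($\Theta^N_+$) be the map obtained by solving \eqref{eq.red} once counterclockwise around $|\tau|=\tau_0$, starting at $-\tau_0$ (at $\tau_0$). Otherwise let it be the identity. For $\e=0$, equation \eqref{eq.red} is $Z'=(f,0)$, which is holomorphic on the whole disc. By \eqref{eq.uN} we therefore have, on a fixed polydisc and for $|\e|<\delta/N$,
\begin{align}
 |\Theta_\pm^N-\id|\le C|\e|,\qquad|\Theta_\pm^{N+1}-\Theta_\pm^N|\le C|\e|e^{-N}.\label{eq.hol}
\end{align}
Piece $2^\circ$ is single valued in $\eta$. Increasing $\arg\eta$ by $2\pi$ adds one loop to each path along which \eqref{eq.red} is solved, and by \eqref{eq.cont} these loops can be moved to $|\tau|=\tau_0$. In terms of the scaled variable $\eta^{1-m}Z$ this gives
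\begin{align}
 \Theta_+^N\circ\mathcal T^N(\cdot,e^{2\pi i}\eta)=\mathcal T^N(\cdot,\eta)\circ\Theta_-^N,\qquad\arg\eta=-\pi.\label{eq.mono}
\end{align}

\begin{lemma}\label{lem.newton}
Let $\Theta^N$ satisfy \eqref{eq.hol}, and put $\Delta g=g\circ\Theta^N-g$. Then
\[
 E^N(Z,\ell,\e)=\sum_{k=0}^N\binom{\ell/\e}{k}(\Delta^k\id)(Z)
\]
is a Gevrey family of index $1$ in the variables $(Z,\ell)$. It satisfies $E^N(Z,0,\e)=Z$ and
\begin{align}
 E^N(\Theta^N(Z),\ell,\e)=E^N(Z,\ell+\e,\e)+\OO(N|\e|e^{-N}).\label{eq.abel}
\end{align}
\end{lemma}
\begin{proof}
Cauchy's estimates on $k$ nested polydiscs give $|\Delta^k\id|\le(Ck|\e|)^k$ for $k\le N+1$. Also $|\binom xk|\le(e(|x|+k)/k)^k$. So the $k$th term is at most $(Ce(|\ell|+k|\e|))^k\le e^{-k}$. In particular, $E^N$ is bounded and extends holomorphically to $\e=0$. By Pascal's rule the error in \eqref{eq.abel} is exactly $\binom{\ell/\e}{N}\Delta^{N+1}\id$, which obeys the stated bound.

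The same estimates apply to the maps $\Theta^N+\chi e^N(\Theta^{N+1}-\Theta^N)$ with complex $|\chi|\le1$. Schwarz's lemma at $\chi=e^{-N}$, together with the bound on the term $k=N+1$, gives $E^{N+1}-E^N=\OO(e^{-N})$.
\end{proof}

Let $E_\pm$ be obtained from $\Theta_\pm$ in this way and evaluated at
\[
 \ell=\frac{\e\ln\eta}{2\pi i}.
\]
For real $\e$ we have $\ell=-\e L/(2\pi im)$. Since $E_\pm=\id+\OO(\ell)$, these maps and their inverses are admissible of type $(0,1)$. In the scaled variable they are $\id+\OO(|\eta\ln\eta|)$.

\subsection{Proof of Proposition \ref{prop.event}}
We work in the scaled variable and put
\[
 \widetilde G^N(\cdot,\eta)=E_+\circ\mathcal T^N(\cdot,\eta)\circ E_-^{-1}.
\]
Increasing $\arg\eta$ by $2\pi$ replaces $\ell$ by $\ell+\e$. So \eqref{eq.Tbound}, \eqref{eq.mono} and \eqref{eq.abel} give $|\widetilde G^N|\le CN$ and
\begin{align}
 \widetilde G^N(v,e^{2\pi i}\eta)-\widetilde G^N(v,\eta)=\OO(N^2|\eta|e^{-N}),\qquad\arg\eta=-\pi.\label{eq.jump}
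\end{align}
Let $\varrho=\frac12(\delta/N)^{1/m}$ and define
\[
 G^N(v,\eta)=\frac1{2\pi i}\int_{|\chi|=\varrho,\ |\arg\chi|\le\pi}\frac{\widetilde G^N(v,\chi)}{\chi-\eta}\,d\chi .
\]
This function is holomorphic and $\OO(N)$ on the full disc $|\eta|\le\varrho/2$. Apply Cauchy's formula to $\widetilde G^N$ on the disc $|\chi|<\varrho$ cut along the negative axis. By \eqref{eq.jump} we get, for real $0<\eta\le\varrho/2$,
\[
 |\widetilde G^N-G^N|\le CN^2e^{-N}\int_0^\varrho\frac{x\,dx}{x+\eta}\le Ce^{-cN}.
\]
By Lemmas \ref{lem.match} and \ref{lem.newton} we have $\widetilde G^{N+1}\simeq\widetilde G^N$, and hence $G^{N+1}\simeq G^N$. So $G^N$ is a Gevrey family of index $m$ by Lemma \ref{lem.gev}(a).

By \eqref{eq.Tbound}, $\widetilde G^N(0,\eta)\to0$ as $\eta\to0^+$. Hence $G^N(0,0)=\OO(e^{-cN})$, and after subtracting this constant we may assume that $G^N(0,0)=0$. The map $Z\mapsto\eta^{m-1}G^N(\eta^{1-m}Z,\eta)$ is then admissible of type $(1-1/m,m)$. Since
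\[
 \mathcal T^N\simeq E_+^{-1}\circ G^N\circ E_-,
\]
the first claim follows from Lemma \ref{lem.match}.

Now consider case (S) with $m=2$. Then $\alpha>0$ and $E_+=\id$. For small complex $B$, let $Z_B(\tau)$ solve $Z'=(f,0)$ with $Z_B(-\tau_0)=B$. Let $\tau_B$ be the simple zero of $a(\tau,Z_B(\tau))$ near $0$. In the variables $\tau-\tau_B$ and $Z-Z_B(\tau)$ the system is again of the form \eqref{eq.loc}, \eqref{eq.orders}, with $\alpha$ and $b_0$ changed by $\OO(|B|)$. In Lemma \ref{lem.k2} this change is absorbed by the $\OO(d)$ terms, if we add $|B|$ to $d$.

We can therefore repeat the construction with $B$ as a holomorphic parameter. We keep the end points $\tau=\pm\tau_0$ and match at $\tau_B\pm S\eta$. The holonomy $\Theta_-$, and hence $E_-$, is unchanged. For the entry point $B+\eta v$ we obtain the end point
\[
 \mathsf T^N(B,v,\eta)=\Zo(B)+\eta\,\mathcal T^N(B,v,\eta),
\]
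with $\Zo(B)$ holomorphic, and a Gevrey family $G^N(B,v,\eta)$ vanishing at the origin.

By Lemma \ref{lem.match}, $\mathsf T^N(B,v,\eta)\simeq\mathsf T^N(B+\eta v,0,\eta)$ for real $(B,v)$, and therefore also for complex $(B,v)$. Given a real entry point $Z$, take $B=E_-(Z)$ and $v=(Z-B)/\eta=\OO(\eta L)$. Then
\[
 Z(\tau_0)\simeq\mathsf T^N(B,v,\eta)=\Zo(B)+\eta\,\widetilde G^N(B,0,\eta)\simeq\Zo(B)+\eta\,G^N(B,0,\eta).
\]
After subtracting $\Zo(0)$, the right hand side is an admissible map of $B$ of type $(0,2)$. We compose it with $E_-$. \qed

\section{Proofs of the main results}\label{sec.proofs}
\subsection{Proof of Theorem \ref{thm.main}}
We show by induction along $\gamma$ that, for $t$ inside an arc, $\Phi_\e^t(\gamma(0)+Z)-\gamma(t)$ agrees up to $\simeq$ with an admissible map of $Z$ of type $(\beta,M)$. Along an arc this follows from Lemma \ref{lem.arc}.

At an event with a sliding incoming arc, we set $\tau=-\tau_0$ at the time when $\gamma$ passes $(\xi_*(-\tau_0),0)$. Then (S) holds by Lemma \ref{lem.arc}. If the incoming arc lies in $\Sigma^-$, we follow the solution to $H=-\tau_0$, which leaves $\xi$ unchanged up to $\simeq$. Since $H=\e\ln w$, (T) then holds with $\eta^{m-1}v=(\xi,(1-1/m)\e L)$.

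In both cases the entry data are admissible, and so is the exit point by Proposition \ref{prop.event}. The time at the exit point is one of its coordinates. We can therefore return to a fixed time on the outgoing arc by means of the vector field in Lemma \ref{lem.arc}. This completes the induction.

At $t=T$ we obtain, with $\lambda=\e^{1-\beta}L$ and $\eta=\e^{1/M}$,
\[
 \e^{-\beta}\bigl(\Phi_\e^T(\gamma(0)+\e^\beta v)-\gamma(T)\bigr)\simeq F^N(v,\lambda,\eta)\,\bigl(v,\lambda,\eta^{M(1-\beta)}\bigr)^T .
\]
We apply Lemma \ref{lem.gev}(b) to the right hand side and replace each coefficient $F_k$ by $\frac12(F_k(v,\lambda)+\overline{F_k(\bar v,\bar\lambda)})$. This gives all claims except the bounds on the derivatives of $R_K$.

For these we first show that the linearized flow is bounded uniformly in $\e$, between any two times. This is clear away from $\Sigma$. Near $\Sigma$ we may assume $b>0$ and use the equations $\xi'=f_0$, $H'=a+be^{-H/\e}$. Their Jacobian is $\OO(1+q)$, apart from the negative diagonal entry $-bq/\e$. Since $(1+q)\,d\tau=dt$, variations at fixed $\tau$ are bounded. Variations at fixed $t$ differ from them by $X_\e$ times their $t$-component, so they are bounded too.

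The higher variational equations now show that each derivative of $\Phi^T_\e$ is bounded by a power of $\e^{-1}$. Let $\mathcal E(v)=\OO(e^{-c/\e})$ be the difference of the two sides above, for $N=N_*$. The interpolation inequality $\|\mathcal E\|_{C^j}\le C_j\|\mathcal E\|_{C^0}^{1/2}\|\mathcal E\|_{C^{2j}}^{1/2}$ gives $\|\mathcal E\|_{C^j}\le C_je^{-c/(3\e)}$. The rest of $R_K$ is holomorphic in $v$ and is covered by Cauchy's estimates. \qed

\subsection{Proof of Theorem \ref{thm.det}}
We have
\begin{align}
 \dv X_\e=p\dv X^++(1-p)\dv X^--\e^{-1}p(1-p)(b-a),\label{eq.div}
\end{align}
and the last term, with its sign, equals $\frac d{dt}\ln p-\e^{-1}(1-p)b$. Append two variables $\chi_1,\chi_2$, initially zero, with $X^\pm\chi_1=\dv X^\pm$, $X^+\chi_2=0$ and $X^-\chi_2=b$. This does not affect (A1)--(A3) or the orders $m_j$. By Liouville's formula,
\[
 \e\ln\det D\Phi_\e^T=\e\chi_1(T)-\chi_2(T)+\bigl[\min(H,0)\bigr]_{t=0}^{t=T}+\OO(e^{-c/\e}).
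\]
Now apply Theorem \ref{thm.main} to the enlarged system. Along $\gamma$, the contributions of the arcs in $\Sigma^-$ to $\chi_2(T)$ cancel the bracket. On the sliding arcs $\dot\chi_2=|a|b/(b-a)$, which gives the stated constant. \qed

\subsection{Proof of Theorem \ref{thm.plane}}
The Filippov solutions starting on $\{x=-\rho,\,|y|\le\nu\}$ slide for a time bounded from below, and then leave $\Sigma$ at the origin. As in the proof of Lemma \ref{lem.arc}, each regularized solution spends a fixed time in $|H|\le C\e$. Since $b>a$ near the origin, \eqref{eq.div} gives $\int\dv X_\e\,dt\le C-c/\e$. So $P_\e'=\OO(e^{-c/\e})$ by Liouville's formula.

The slow manifold passes through the segment. Hence $y_\theta(\e)$ and all values of $P_\e$ agree with $P_\e(\nu)$ up to $\OO(e^{-c/\e})$. The expansion follows from the proof of Theorem \ref{thm.main} for the solution through $(-\rho,\nu)$, composed with the analytic projection along $X^+$ onto $\{x=\theta\}$.

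It remains to prove \eqref{eq.lead}. The solution enters as in (S), with $v=\OO(\eta L)$. Take $N=\lceil\e^{-1/2}\rceil$, so that $d\to0$ as $\e\to0$. By Lemma \ref{lem.k2}(i), and by regular perturbation for $s>s_1$, we have for each fixed $s$
\[
 Z_2(s)\to0,\qquad w_2(s)\to b_0\,e^{\alpha s^m/m}\int_{-\infty}^se^{-\alpha\varsigma^m/m}d\varsigma .
\]
Let $U$ be the first integral of $X^+$ with $U=H$ on $\{x=0\}$. Then $dU=dH$ at the origin, and $YU=-(a/b)X^-U$. Hence
\[
 U=H-\alpha\tau^m/m+\OO\bigl(|\tau|^{m+1}+|Z|(|\tau|+|Z|)\bigr).
\]
Since $H=\e\ln(\eta^{1-m}w_2)$, at fixed $s$ we obtain
\[
 U=\e\ln\Bigl(\eta^{1-m}b_0\int_{-\infty}^se^{-\alpha\varsigma^m/m}d\varsigma\Bigr)+o(\e).
\]
Afterwards $U'=qX^-U$, so by Lemma \ref{lem.k2}(ii) the value of $U$ changes by at most $C\e e^{-cs^m}+\OO(e^{-cN})$. Now let $s\to\infty$, and use $y_\theta=\Pi(U/2)$, $b_0=2X^-y(0)$ and $\alpha/m=2\kappa$. \qed

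\section{Sharpness}\label{sec.sharp}
In all examples $h=y$.

\subsection{Every Gevrey series occurs}
Let $X^+=(1,mx^{m-1})$ and $X^-=(0,g(x))$, with $g=\sum g_kx^k$ and $g_0>0$. Then $\psi=y-x^m$ satisfies
\begin{align}
 \frac d{dx}e^{2\psi/\e}=\frac2\e\,g(x)e^{-2x^m/\e}.\label{eq.psi}
\end{align}
Consider the solution through $(0,-\nu)$, which meets one event, of order $m$. At a small fixed $x>0$ write $\psi=\frac{m-1}{2m}\e L+\e R$. Watson's lemma gives
\[
 e^{2R}\sim\frac2m\sum_{k\geq 0}g_k\,\Gamma\Bigl(\frac{k+1}m\Bigr)2^{-(k+1)/m}\e^{k/m}.
\]
The class of real series $\sum c_k\e^{k/m}$ with $|c_k|\le C(Ak)^{k/m}$ is closed under exponentiation. Solving for the $g_k$, we see that \emph{every} series in this class is the expansion of $R$ for some $g$ that is analytic near $0$.

For the slow manifold, with $m$ even, the odd $k$ drop out and the even ones are doubled. So for $m=2$ every Gevrey-1 series in $\e$ occurs in $\e^{-1}(y_\theta-\theta^2)-\frac14L$. The bounds \eqref{eq.gev} therefore cannot be improved, and in general the expansion is neither convergent nor Borel summable. If $g$ is only $C^\infty$, then by Borel's theorem the $g_k$ are arbitrary and \eqref{eq.gev} fails.

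\subsection{The exponent $\beta$}
Let $m\ge4$ be even, $X^+=(1,mx^{m-1}+x_3,0)$ and $X^-=(0,1,0)$. After the exit from sliding, $y-x^m-x_3x$ equals $\frac\e2\ln\bigl(\frac2\e\int_{\mathbb R} e^{-2(x^m+x_3x)/\e}dx\bigr)$, up to an exponentially small error. Take $x_3=\e^{\beta'}v$ with $v\neq0$ and $\beta'<1-1/m$. By Laplace's method, this quantity is asymptotic to $(m-1)|\e^{\beta'}v/m|^{m/(m-1)}$, which is not analytic at $v=0$. So $\beta$ cannot be lowered at such an exit.

\subsection{The assumptions on $\gamma$}
For $X^\pm=(1,\pm2x)$, the sliding solution can be continued along either of the parabolas $y=\pm x^2$. Both continuations satisfy (A2) and (A3), and at most one of them is the limit of the regularized solution. So (A1) cannot be dropped.

For $X^+=(1,-y)$ and $X^-=(0,1)$, the solution through $(0,-1)$ violates only (A2). Here $w=e^{2y/\e}$ satisfies $dw/dx=2/\e-w\ln w$. Let $w_*\ln w_*=2/\e$. Then $d(w_*-w)/dx\le-(w_*-w)\ln w_*$, so $w/w_*\to1$ for fixed $x>0$. Hence
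\[
 y=\tfrac12\e\bigl(L-\ln L+\OO(1)\bigr),
\]
which is not of the form \eqref{eq.main}. A similar Lambert function appears in \cite{jksw}.

For $X^+=(1,2x,0)$ and $X^-=(0,1,x)$, the solution through $(-1,1,0)$ grazes $\Sigma$ and violates only (A3). Here $\psi=y-x^2$ satisfies \eqref{eq.psi} with $g=1$ and $\psi(-1)=0$, and $dx_3/dx=x\,d\psi/dx$. Let $x_\e=\frac12\sqrt{\e L}$. For $s<0$ we find
\[
 x_\e^{-2}\psi(x_\e s)\to\max(1-s^2,0),\qquad0\le x_\e^{-2}\psi(x_\e s)\le\frac2L\ln\bigl(1+Ce^{L(1-s^2)/2}\bigr).
\]
Also $\int_0^1x\,d\psi=\OO(\e^{3/2})$. By dominated convergence,
\[
 x_3\big|_{x=1}=-\int_{-1}^0\psi\,dx+\OO(\e^{3/2})=-\tfrac1{12}(\e L)^{3/2}(1+o(1)).
\]
A fractional power of $L$ is again incompatible with \eqref{eq.main}.

\section{Conclusion}
We have described the regularization by $\tanh$ of piecewise analytic systems up to exponentially small errors. The logarithms have two sources: the holonomy of the slow flow around a tangency, and the shift of the first integral when a solution arrives at a tangency from the other side. By section \ref{sec.sharp}, the expansion does not extend to all forward unique Filippov solutions. We have not determined the best constant $c$ in the remainder, nor the larger asymptotic scale that grazing solutions require.

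\appendix
\section{Proof of Theorem \ref{thm.smooth}}\label{app}
Let $\mathcal A$ be the class of functions of $\e$ that are $\OO(\e L)$ and have an expansion $\e^\beta\sum c_{kl}\e^{k/M}(\e^{1-\beta}L)^l$. It is preserved by smooth maps of $(Z,\e)$ that vanish at the origin, and by admissible maps. A function that can be approximated to every order in $\e$ by members of $\mathcal A$ belongs to $\mathcal A$. We show that the deviation of the solution from $\gamma$ remains in $\mathcal A$.

We now fix integers $N$, $j$ and $n_0$. We write $\approx$ for equality up to a power of $\e$ that can be made arbitrarily high by taking first $N$ and $j$, and then $n_0$, large.

Since $\mathcal Q$ carries a factor $\e$, the functions $u^N$ are smooth and $u^{N+1}-u^N=\OO(\e^{N+1})$. In the chart $\kappa_1$ this becomes $\OO(|\e\tau^{-m}|^{N+1})$. Lemma \ref{lem.attr} holds with these bounds in place of $e^{-N}$. So the solution follows smooth flows up to $\approx$ along the arcs, which settles the arcs. Near an event, on a sliding arc, it follows \eqref{eq.red} up to $\approx$ for $|\tau|\ge\tau_1:=\e^{1/(2m+2)}$.

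At the event, replace $f_0$, $a$ and $b$ by their Taylor polynomials of degree $n_0$. We mark the resulting analytic system with a tilde and compare the two systems in three regions.

\emph{Incoming arc.} In case (S), let $\Psi_\tau$ and $\widetilde\Psi_\tau$ be the flows of the two reduced problems from $-\tau_0$ to $\tau$. Consider $\mathcal C_\tau=\widetilde\Psi_\tau^{-1}\circ\Psi_\tau$ on the set $|Z|+\e\le|\tau|^{m+1}$. For small $\tau_0$ the solutions involved stay in $\mathcal R$, with $|Z|\le|\tau|$.

Along these solutions, both reduced vector fields have bounded $Z$-derivative. Their derivatives in $(Z,\e)$ up to order $j+1$ are $\OO(|\tau|^{-k})$, and those of their difference are $\OO(|\tau|^{n_0-k})$, with $k$ independent of $n_0$. By the variational equations, the $C^j$-norm of $\partial_\tau\mathcal C_\tau$ is $\OO(|\tau|^{n_0-k'})$, with $k'$ independent of $n_0$. So $\mathcal C_\tau$ is bounded in $C^j$, and its Taylor coefficients at the origin converge at this rate as $\tau\to0$. Hence
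\[
 \mathcal C_{-\tau_1}(Z,\e)\approx\mathcal P(Z,\e)\qquad\text{for }Z=\OO(\e L),
\]
where $\mathcal P$ is a polynomial with $\mathcal P(0,0)=0$.

Start the analytic system at $\mathcal P(Z,\e)$, with $\tilde q=\tilde q^N$. By Lemma \ref{lem.attr} it satisfies (S) after a short time. So by Proposition \ref{prop.event}, the deviation of its exit point is $\approx$ a member of $\mathcal A$. At $\tau=-\tau_1$ we have $Z\approx\tilde Z$ and $\ln q\approx\ln\tilde q$.

In case (T) we start both systems with the same data and compare them from $H=-\tau_1$. Up to that point $\xi$ and $\tau$ are constant up to $\approx$.

\emph{The region $|\tau|\le\tau_1$.} Here $Z,\tilde Z=\OO(\tau_1)$, so the coefficients of the two systems agree up to $\approx$. By the first integral, $\tilde q\,e^{\tilde H/\e}$ is a constant $\approx1$. The term $b(e^{-H/\e}-e^{-\tilde H/\e})$ has the sign opposite to $H-\tilde H$. Therefore
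\[
 |Z-\tilde Z|'\le C(1+\tilde q)\bigl(|Z-\tilde Z|+\mathcal E\bigr),\qquad\mathcal E\approx0 .
\]
Since $\int(1+\tilde q)\,d\tau$ is bounded, we get $Z\approx\tilde Z$ and $\ln q\approx\ln\tilde q$ at $\tau=\tau_1$.

\emph{Outgoing arc.} If $\alpha<0$, both solutions follow their reduced problems from $\tau_1$ on. By the argument for the incoming arc, with the two systems exchanged, their exit points are related by a polynomial map up to $\approx$. If $\alpha>0$, then $q,\tilde q\approx0$ from $\tau_1$ on, and the solutions follow $Z'=(f,a)$ and $Z'=(\tilde f,\tilde a)$. These flows are smooth up to $\tau=0$ and agree up to $\approx$ on $[0,\tau_1]$. So the exit points are related, up to $\approx$, by a smooth map that sends $\widetilde Z_{\rm out}$ to $\Zo$.

In both cases the deviation of the exit point is approximated to arbitrarily high order by members of $\mathcal A$. It therefore belongs to $\mathcal A$. \qed

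\end{document}
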